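\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\def\PP{{\mathbb P}}\def\QQ{{\mathbb Q}}\def\ZZ{{\mathbb Z}}
\def\G{{\mathbb G}}\def\AA{{\mathbb A}}\def\D{{\mathfrak D}}
\def\OO{{\mathcal O}}\def\BB{{\mathcal B}}\def\m{{\mathfrak m}}
\def\est{e_{\rm st}}\def\hG{{\widehat\Gamma}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\div}{\operatorname{div}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the smoothness of normal $G$-varieties of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group. Langlois and Terpereau computed the canonical class and characterized smoothness for the normal horospherical $G$-varieties of complexity one. We do both for all normal $G$-varieties. Moreover, we show that on a log-terminal variety which is spherical, or horospherical of complexity one, the local stringy Euler number is at least one, with equality exactly at the smooth points. This proves a conjecture of Batyrev and Moreau, without its factoriality hypothesis. In both classes this last criterion fails once the complexity is raised by one.
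\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic zero, with a connected reductive group $G$ and a Borel subgroup $B$. Our purpose is to recognize the smooth points of a normal $G$-variety from its $B$-stable divisors and its invariant valuations.

The \emph{complexity} of a $G$-variety is the codimension of its general $B$-orbits. A normal $G$-variety is \emph{spherical} if its complexity is zero, and \emph{horospherical} if each point is fixed by a maximal unipotent subgroup. Smoothness criteria are known in the following situations.
\begin{itemize}
\item Spherical varieties: see \cite{Bri91,Gag}, and \cite{GHP} for a criterion by linear programming.
\item Torus actions: see \cite{LS,LP}.
\item Horospherical varieties of complexity one: Langlois and Terpereau \cite[Th.~2.5, 2.6]{LT} reduce the question to horospherical embeddings, where they apply a numerical criterion of Batyrev and Moreau \cite{BM}.
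\end{itemize}
The criterion of \cite{BM} compares the Euler number $e(X)$ with the stringy Euler number $\est(X)$. A criterion of this kind for locally factorial horospherical varieties of complexity one is given in \cite{LPR}. Batyrev and Moreau conjectured that every locally factorial spherical variety with projective closed orbits satisfies $\est(X)\geq e(X)$, with equality only if it is smooth. This criterion is still recorded as a conjecture in \cite{GHP}.

The canonical class is known for spherical varieties \cite{Bri97}, torus actions \cite{PS}, horospherical varieties of complexity one \cite[Th.~2.18]{LT}, varieties with spherical orbits \cite{Lan}, and varieties of complexity one \cite{LL}.

The first part of the article fixes the tools, and the second contains the results. In \S\ref{seccan} we compute the canonical class of any normal $G$-variety (Theorem \ref{can}). In \S\ref{secsm} we deduce a smoothness criterion with no condition on the orbits or on the complexity (Theorem \ref{smooth}). In \S\ref{seccone} we bound the stringy Euler number of a cone by counting the poles of its Hilbert series. In \S\ref{secst} we conclude that, on a log-terminal variety which is spherical or horospherical of complexity one, the single equation $\est(X,x)=1$ characterizes the smooth points (Theorem \ref{stringy}). The Batyrev--Moreau conjecture follows (Corollary \ref{BMconj}), and Example \ref{sharp} shows that both bounds on the complexity are optimal.

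\begin{notation}
Passing to a finite cover, we assume that $G$ is the product of a torus and a simply-connected semisimple group. We write $B=TU$, with $T$ a maximal torus and $U$ unipotent, and $Q_u$ for the unipotent radical of a group $Q$. For a normal $G$-variety $X$ we put $K=k(X)$ and $F=K^B$. The group of $B$-eigenfunctions in $K$ is $K^{(B)}$, and $M$ is the lattice of their weights. A \emph{$B$-divisor} is a $B$-stable prime divisor $D$; its valuation is $v_D$. A \emph{germ} is a $G$-stable closed subvariety $Y\subsetneq X$.
\end{notation}

\section{Preliminaries}

\subsection{Local structure and valuations}\label{lst}
We use the local structure theorem \cite[Th.~4.7]{Ti} in the following form. Let $Y$ be a germ or $X$ itself, and let $Q\supset B$ be the stabilizer of a general $B$-orbit of $Y$, with Levi subgroup $L\supset T$. There is an affine $L$-stable subvariety $Z\subset X$ meeting $Y$ such that $Q_u\times Z\to X$ is an open embedding and $[L,L]$ acts trivially on $Z\cap Y$.

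For $Y=X$ we denote this parabolic subgroup by $P$, and the sum of the roots of $P_u$ by $\kappa$. In this case $M$ is orthogonal to the roots of $L$. Hence, for a simple root $\alpha$,
\begin{equation}\label{two}
\alpha\in M_\QQ\ \Longrightarrow\ \langle\kappa,\alpha^\vee\rangle=2.
\end{equation}

By a valuation we mean a non-negative rational multiple of the order along a prime divisor of a normal model. This class is stable under restriction to subfields. A \emph{$G$-valuation} is a $G$-invariant one. It comes from a $G$-stable divisor of a normal $G$-model, and it is determined by its values on $K^{(B)}$; see \cite[\S 19]{Ti}. The next lemma is standard in Luna--Vust theory.

\begin{lemma}\label{LV}
Let $Y$ be a germ, let $\m_Y\subset\OO_{X,Y}$ be the maximal ideal, and let $v$ be a $G$-valuation.
\begin{enumerate}[(i)]
\item The valuation $v$ has a center containing $Y$ if and only if $v\geq0$ on $K^{(B)}\cap\OO_{X,Y}$. In this case the minimum $v(\m_Y)$ of $v$ on $\m_Y$ is attained on $K^{(B)}$.
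\item If $\OO_{X,Y}$ is regular, every $B$-divisor has a local equation at $Y$ in $K^{(B)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Sumihiro's theorem we may embed $X$ equivariantly in a projective space. Let $R$ be the homogeneous coordinate ring of its closure, and let $s_0\in R_1$ be a $B$-eigenvector not vanishing on $Y$. The homomorphism $g\mapsto v(gs_0/s_0)$ takes finitely many values, so it is zero. Thus $v(s):=v(s/s_0^d)$ is $G$-invariant on $R_d$.

Every $G$-submodule of $R_d$ is spanned by translates of $B$-eigenvectors. If $v\geq0$ on $K^{(B)}\cap\OO_{X,Y}$, it follows that $v\geq0$ on $R$ and that the forms with $v(s)>0$ vanish on $Y$. So the center contains $Y$. The converse is clear. The same spanning property, applied to the ideal of $Y$, completes (i).

For (ii) we may assume $X$ smooth. For $d\gg0$ the linearizable line bundle $\OO_X(d)(-D)$ has a section not vanishing on $Y$, hence also such a $B$-eigensection. Dividing it by $s_0^d$ gives an equation of $D$.
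\end{proof}

\subsection{Logarithmic orders}
Let $v=v_D$. For a rational $p$-form $\theta$, let $\ell_v(\theta)$ be its order as a section of $\Omega^p(\log D)$ at the generic point of $D$. We define $\ell_v$ on polyvector fields using the dual sheaf, and we extend it homogeneously in $v$. For a form of top degree we write $A_\omega(v)=\ell_v(\omega)$, so that $A_\omega(v_D)=1+\ord_D\omega$. Contraction with a logarithmic generator of top degree is an isomorphism, whence
\begin{equation}\label{contr}
\ell_v(\iota_\xi\omega)=\ell_v(\xi)+A_\omega(v).
\end{equation}
If $\eta$ is a form of top degree of a subfield $F$, we abbreviate $A_\eta(v_{|F})$ to $A_\eta(v)$. This number is zero if $v_{|F}$ is trivial.

\begin{lemma}\label{restr}
We have $\ell_v(\eta)=A_\eta(v)$.
\end{lemma}

\begin{proof}
Suppose that $v_{|F}$ is non-trivial. Choose in $F$ a uniformizer $y_1$ and units $y_2,\dots,y_c$ with algebraically independent residues, where $c$ is the transcendence degree. Write $\eta=f\,d\log y_1\wedge\dots\wedge d\log y_c$. The wedge product is logarithmic with non-zero residue, both for $v$ and for $v_{|F}$. So both sides equal $v(f)$. If $v_{|F}$ is trivial, then $\eta$ is regular along $D$ and restricts to a non-zero form on $D$, so both sides vanish.
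\end{proof}

\subsection{Stringy Euler numbers}\label{defst}
Let $\int\cdot\,de$ denote the integral of a constructible function with respect to the Euler characteristic. It satisfies Fubini's theorem, and the integral of a function invariant under a torus equals its integral over the fixed locus.

Let $X$ be log-terminal, in particular $\QQ$-Gorenstein. Let $\phi:X'\to X$ be a log resolution whose exceptional components $E_i$ have log discrepancies $a_i>0$. Put
$$\varepsilon(y)=\prod_{E_i\ni y}a_i^{-1},\qquad \est(X,x)=\int_{\phi^{-1}(x)}\varepsilon\,de,\qquad \est(X)=\int_X\est(X,x)\,de.$$
These numbers do not depend on $\phi$; see \cite{Bat,dF}.

Our induction needs an orbifold version, in the spirit of \cite{Bat}. We take for $\phi$ the functorial resolution \cite[Th.~3.36]{Kol}, followed by the successive blow-ups of the strata of the exceptional divisor. It commutes with smooth morphisms, and no automorphism of $X$ sends an $E_i$ to a different component meeting it. If a finite abelian group $\Gamma$ acts on $X$ and fixes $x$, we put
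$$e(X,x;\Gamma)=\frac1{|\Gamma|}\int_{\phi^{-1}(x)/\Gamma}|\Gamma_y|\,\varepsilon(y)\,de.$$
This number is $1$ at a smooth point, and it is preserved by smooth $\Gamma$-equivariant morphisms. It equals $\est(X,x)$ if $\Gamma$ acts through a torus fixing $x$, since both integrals can then be computed on the fixed locus of that torus.

\section{Main results}

\subsection{Canonical class}\label{seccan}
Let $\alpha$ be a simple root, $P_\alpha$ its minimal parabolic subgroup, and $\PP^1=B\backslash P_\alpha$. The $P_\alpha$-stable prime divisors of $\PP^1\times X\simeq P_\alpha\times^BX$ are the sets
$$\widetilde D=\{(Bp,x)\mid px\in D\},$$
where $D$ is a $B$-divisor. Let $n_D$ be the degree of $\widetilde D\to X$. It is positive exactly when $P_\alpha$ moves $D$. We say that $D$ has \emph{type $b$} for $\alpha$ if $n_D=1$ and $P_\alpha$ moves no other $B$-divisor. We put $a_D=\langle\kappa,\alpha^\vee\rangle$ if $D$ has type $b$ for some $\alpha$, and $a_D=1$ for all other $B$-divisors. The proof below shows that the choice of $\alpha$ does not matter.

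The next theorem extends \cite[Th.~2.18]{LT} and the formulas of \cite{Lan,LL}. The use of a wedge product of vector fields goes back to the spherical case \cite{Bri97}.

\begin{theorem}\label{can}
Let $X$ be a normal $G$-variety and let $\eta\neq0$ be a form of top degree of $F$ (a constant if $F=k$). There is a rational form $\omega$ of top degree on $X$ such that
$$\div\omega=\sum_D\bigl(A_\eta(v_D)-a_D\bigr)D,$$
where $D$ runs over the $B$-divisors, and $A_\omega(v)=A_\eta(v)$ for every $G$-valuation $v$.
\end{theorem}

\begin{proof}
We may assume $X$ smooth. Choose $\chi_1,\dots,\chi_r\in K^{(B)}$ whose weights form a basis of $M$. Let $\xi$ be the wedge product of the vector fields given by a basis of ${\rm Lie}\,P_u$ and by $r$ elements of ${\rm Lie}\,T$ dual to these weights. By \S\ref{lst}, these fields form a basis of the tangent space of a general $B$-orbit, and general $U$-orbits are $P_u$-orbits. Hence $\xi$ is a $B$-eigenvector of weight $\kappa$, and there is a unique $\omega$ with $\iota_\xi\omega=\eta$. It has weight $-\kappa$, so its divisor is $B$-stable. By \eqref{contr} and Lemma \ref{restr},
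\begin{equation}\label{key}
A_\omega(v)=A_\eta(v)-\ell_v(\xi).
\end{equation}
Our vector fields are tangent to each $B$-divisor $D$, so $\delta_D:=\ell_{v_D}(\xi)\geq0$. It remains to compute these numbers.

\emph{Step 1: $\delta_D=0$ for a $G$-stable divisor $D$ on any normal $G$-model.}
Apply \S\ref{lst} to $Y=D$. At a general point of $Z\cap D$, the semisimple group $[L,L]$ acts trivially on a hyperplane of the tangent space of $Z$. It therefore acts trivially on the tangent space, and hence on $Z$. Consequently $Q=P$. Let $\theta$ be the invariant volume form of $P_u$, pulled back to $P_u\times Z$. The form $\theta\wedge d\log\chi_1\wedge\dots\wedge d\log\chi_r$ is logarithmic along $D$, and its pairing with $\xi$ is a non-zero constant. So $\delta_D=0$. This also proves the assertion on $G$-valuations.

Now fix a simple root $\alpha$, and put $s=\omega^{-1}$ and $N=\langle\kappa,\alpha^\vee\rangle$. The formula $\tilde s(p,x)=p^{-1}s(px)$ defines a rational section of $\OO(N)\boxtimes\omega_X^{-1}$ with divisor $\sum\ord_D(s)\widetilde D$. Taking degrees on the generic fiber $\PP^1_K$ gives
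\begin{equation}\label{deg}
N=\sum_Dn_D\bigl(1+\delta_D-A_\eta(v_D)\bigr).
\end{equation}

\emph{Step 2: $P_\alpha$ acts non-trivially on $F$.}
Choose $y\in F$ not fixed by $P_\alpha$, and a root vector $\partial$ of weight $-\alpha$. Then $\partial y$ is a non-zero $B$-eigenfunction of weight $-\alpha$, so $N=2$ by \eqref{two}. The field $K^{P_\alpha}$ has transcendence degree one less than $F$; let $y_2,\dots,y_c$ be a transcendence basis of it. Since $\delta_D$ does not depend on $\eta$, we may take $\eta=dy\wedge dy_2\wedge\dots\wedge dy_c$.

Embed $F$ in $k(\PP^1\times X)$ by $\tilde f(Bp,x)=f(px)$. The order along $\widetilde D$ restricts to $v_D$. By $P_\alpha$-invariance, the differential of $\tilde y$ along $\PP^1_K$ has a divisor of the form $\sum o_D\widetilde D$, and $\sum n_Do_D=-2$. Let $n_D>0$, let $\pi$ be a local equation of $\widetilde D$, and let $\tau$ be a coordinate on $\PP^1$. Contracting $\tilde\eta$ with the logarithmic field $\pi\,\partial/\partial\tau$ gives $\pi\,(\partial\tilde y/\partial\tau)\,dy_2\wedge\dots\wedge dy_c$. Lemma \ref{restr} therefore yields $A_\eta(v_D)\leq1+o_D$. Now \eqref{deg} gives $2\geq2+\sum n_D\delta_D$, so $\delta_D=0$ whenever $P_\alpha$ moves $D$. None of these divisors has type $b$ for $\alpha$, since the level sets of $y$ provide infinitely many of them.

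\emph{Step 3: $P_\alpha$ acts trivially on $F$.}
If $P_\alpha$ moves $D$, then $v_D$ is trivial on $F$. So $N=\sum n_D(1+\delta_D)$, and $\tilde s$ is a binary form of degree $N$ with exactly $\sum n_D$ distinct zeros. If $\sum n_D=1$, then $1+\delta_D=N$, as required.

Suppose that $\sum n_D\geq2$. The $\mathfrak{sl}_2$-relations show that the Hessian
$$H=N\,s\cdot\partial^2s-(N-1)(\partial s)^2$$
is killed by all simple root vectors. If $H=0$, the polynomial $g(\tau)=\exp(\tau\partial)s$ satisfies $Ngg''=(N-1)g'^2$. Then $\tilde s$ is proportional to the $N$-th power of a linear form, which is excluded. Hence $H/s^2\in K^{(B)}$ has weight $-2\alpha$. By \eqref{two} we get $N=2$, so $\delta_D=0$ for every $D$ moved by $P_\alpha$.

In all cases $1+\delta_D=a_D$, and \eqref{key} concludes the proof.
\end{proof}

\subsection{A smoothness criterion in arbitrary complexity}\label{secsm}
The following fact is familiar in birational geometry; compare \cite[18.22]{Fli} and \cite[Th.~2.7]{TW}. We write $A_X$ for the log discrepancy.

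\begin{lemma}\label{reg}
Let $X$ be normal with $K_X$ Cartier, and let $Y\subset X$ be a subvariety of codimension $n\geq1$ with ideal $I$. Suppose that $A_X(E)>(n-1)\ord_EI$ for all prime divisors $E$ of a log resolution $\phi:X'\to X$ of $(X,I)$. Then $\OO_{X,Y}$ is regular.
\end{lemma}

\begin{proof}
The case $n=1$ follows from normality. Let $n\geq2$, assume $X$ affine, and let $H$ be defined by a general linear combination of generators of $I$. Its strict transform $H'$ is smooth and transversal to the exceptional divisor, and
$$\phi^*(K_X+H)=K_{X'}+H'+\sum_E\bigl(1-A_X(E)+\ord_EI\bigr)E.$$
The coefficients in the sum are less than $1-(n-2)\ord_EI$. So $(X,H)$ is purely log-terminal and $H$ is normal \cite[Prop.~5.51]{KM}. By adjunction on $H'$, the subvariety $Y\subset H$ satisfies the hypothesis with $n-1$ in place of $n$. By induction $\OO_{H,Y}$ is regular, and hence so is $\OO_{X,Y}$.
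\end{proof}

For a germ $Y$, let $\BB_Y$ be the set of $B$-divisors containing $Y$. Let $\mathcal V_Y$ be the set of non-trivial $G$-valuations which are non-negative on
$$K^{(B)}\cap\OO_{X,Y}=\{f\in K^{(B)}\mid v_D(f)\geq0\text{ for all }D\in\BB_Y\}.$$
The next theorem tests any point of $X$ outside an open orbit, by taking for $Y$ the closure of its orbit. See \cite[Th.~2.5, 2.6]{LT} for the horospherical case of complexity one, and \cite{GHP} for a spherical criterion of a similar nature.

\begin{theorem}\label{smooth}
Let $X$ be a normal $G$-variety, $Y$ a germ of codimension $n$, and $\eta\neq0$ a form of top degree of $F$. Then $X$ is smooth at the general point of $Y$ if and only if the two following conditions hold.
\begin{enumerate}[(i)]
\item For every $D\in\BB_Y$ there is $f_D\in K^{(B)}$ with $v_D(f_D)=1$ and $v_{D'}(f_D)=0$ for all other $D'\in\BB_Y$.
\item For every $v\in\mathcal V_Y$,
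$$A_\eta(v)+\sum_{D\in\BB_Y}\bigl(a_D-A_\eta(v_D)\bigr)\,v(f_D)\ >\ (n-1)\min_{D\in\BB_Y}v(f_D).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) is necessary by Lemma \ref{LV}(ii), so we assume it. The divisor of $f_D$ is $B$-stable, hence $f_D$ is a local equation of $D$ at $Y$. By Theorem \ref{can}, the canonical sheaf is generated at $Y$ by the finite product $\omega\prod f_D^{\,a_D-A_\eta(v_D)}$, and the left side of (ii) is $A_X(v)$. Every eigenfunction in $\m_Y$ is a unit times a non-empty product of functions $f_D$. So Lemma \ref{LV}(i) shows that (ii) means
$$A_X(v)>(n-1)\,v(\m_Y)$$
for all non-trivial $G$-valuations whose center contains $Y$.

If $\OO_{X,Y}$ is regular, then $A_X(v)>0$ and $A_X(v)\geq n\,v(\m_Y)$, which gives (ii). Conversely, take an equivariant log resolution of $X$ and of the ideal of $Y$. Its exceptional divisors and the components of the preimage of $Y$ are $G$-stable. After shrinking $X$ around the generic point of $Y$, their centers all contain $Y$. So (ii) allows us to apply Lemma \ref{reg}.
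\end{proof}

\begin{remark}
In complexity one, $F=k(C)$ for a smooth projective curve $C$. In Timashev's description \cite[\S16]{Ti}, each $G$-valuation and each $B$-divisor gives a triple $v=(z,u,h)$, with $v(f\chi^m)=h\ord_zf+\langle m,u\rangle$. If $\div\eta=\sum b_z[z]$, then $A_\eta(v)=h(b_z+1)$. Over each $z\in C$, the set $\mathcal V_Y\cup\{0\}$ is a polyhedral cone, and (ii) is a piecewise linear inequality on it. This covers all varieties of complexity one, including those with a dense orbit.
\end{remark}

\subsection{Cones and Hilbert series}\label{seccone}
In this section $S$ is an affine log-terminal variety of dimension $n\geq1$ with an action of $\Gamma\times T$, where $\Gamma$ is finite abelian and $T$ is a torus. We are given a subgroup $\G_m\subset T$ which contracts $S$ to a point $0$, and we put $\hG=\Gamma\times\G_m$. A function has weight $\lambda$ if $f(hx)=\lambda(h)f(x)$. Degrees refer to $\G_m$, so $k[S]$ is positively graded. For some $m>0$ the module of sections of $mK_S$ has a homogeneous generator; we denote its degree by $mq$.

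\begin{lemma}\label{cone}
We have $q>0$ and
$$q\,|\Gamma|\,e(S,0;\Gamma)=\int_{(S\setminus0)/\hG}|\hG_x|\;e(S,x;\hG_x)\,de.$$
\end{lemma}

\begin{proof}
Let $\phi:S'\to S$ be the resolution of \S\ref{defst}, and let $\Phi\subset\phi^{-1}(0)$ be the fixed locus of $\G_m$. For a constructible set $Z\subset S'\setminus\Phi$, let $I(Z)$ be the integral of $|\hG_z|\,\varepsilon(z)$ over the set of $\hG$-orbits meeting $Z$. (We stratify so that the quotients exist.)

At $y\in\Phi$, choose local coordinates $x_1,\dots,x_n$ which are eigenvectors of $\Gamma_y\times\G_m$ and which include equations of the exceptional components through $y$. Let $w_i$ be the degree of $x_i$, and let $a_i$ be the log discrepancy of $\{x_i=0\}$. The homogeneous generator pulls back to a unit times $(\prod x_i^{a_i}\,d\log x_1\wedge\dots\wedge d\log x_n)^m$, so $q=\sum a_iw_i$. Taking for $y$ the limit of a general point shows that $q>0$.

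Let $Z^+_y$ and $Z_y^-$ be the sets of points other than $y$ which tend to $y$ as $t\to0$ and $t\to\infty$ respectively. By the theorem of Bia{\l}ynicki-Birula, $Z^\pm_y\cup\{y\}$ is an affine space whose coordinates are the $x_i$ with $\pm w_i>0$. The integrand is invariant under the diagonal torus of this space, so only the coordinate axes contribute to $I(Z_y^\pm)$. On the $i$-th axis the stabilizer has order $|w_i|\,|\Gamma_y|$, and $\varepsilon=a_i\varepsilon(y)$. Hence
$$I(Z_y^+)-I(Z_y^-)=|\Gamma_y|\,\varepsilon(y)\sum a_iw_i=q\,|\Gamma_y|\,\varepsilon(y).$$
As $\phi$ is proper, the $Z^+_y$ partition $S'\setminus\Phi$ and the $Z_y^-$ partition $\phi^{-1}(0)\setminus\Phi$. Integrating over $\Phi/\Gamma$ gives $I(S'\setminus\phi^{-1}(0))=q\,|\Gamma|\,e(S,0;\Gamma)$. We conclude by Fubini's theorem along $\phi$.
\end{proof}

Let $\rho$ run over the primitive characters of $T$ of positive degree. For a closed $T$-stable $Z\subset S$, let $Z_\rho$ be the fixed locus of $\ker\rho$. It is reduced to $0$ for almost all $\rho$. The $T$-fixed locus of $(Z\setminus0)/\G_m$ is the disjoint union of the $(Z_\rho\setminus0)/\G_m$. By Borel's fixed point theorem, lifts of homogeneous systems of parameters of all the $Z_\rho$ have no common zero on $Z\setminus0$. This gives Brion's inequality \cite{Bri99}
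\begin{equation}\label{brion}
\dim Z\leq\sum_\rho\dim Z_\rho.
\end{equation}
The next two lemmas are an equivariant counterpart of the theorem of Kobayashi and Ochiai \cite{KO}.

\begin{lemma}\label{poles}
For every $g\in\Gamma$ we have
$$\sum_\rho\ \sum_{h\in g\G_m}\dim S_\rho^h\ \geq\ q.$$
If equality holds for $g=1$, then the $T$-character of $k[S]$ is $\prod_\rho Q_\rho(\rho)^{-1}$, where
$$Q_\rho(t)=\prod_{\zeta\in T/\ker\rho=\G_m}(1-t/\zeta)^{\dim S_\rho^\zeta}.$$
\end{lemma}

\begin{proof}
The series $H=\sum_\lambda\dim k[S]_\lambda\cdot\lambda$ defines a rational function on $gT$. Its poles lie on divisors $\Xi=g\{\rho=\zeta\}$. Let $S^\Xi$ be the locus fixed by all elements of $\Xi$; it equals $S_\rho^h$ for any $h\in\Xi$.

We claim that the order of the pole along $\Xi$ is at most $d=\dim S^\Xi$. Choose eigenvectors generating $k[S]$. Those whose weight is identically $1$ on $\Xi$ generate $k[S^\Xi]$, and $d$ homogeneous polynomials in them form a system of parameters of $S^\Xi$. Then $k[S]$ is finite over the algebra generated by these $d$ polynomials and by the remaining generators. So $H$ has a denominator $\prod(1-\lambda_i)$ in which only $d$ factors vanish on $\Xi$, each to order one. This proves the claim.

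Let $Q=\prod_\Xi(1-\rho/\zeta)^{\dim S^\Xi}$. Its top degree $\delta$ is the double sum in the statement. By the claim $QH$ is a Laurent polynomial, and it is the sum of $1$ and of terms of positive degree. Since $S$ is Cohen--Macaulay, the character of its canonical module is $(-1)^nH(h^{-1})$; see \cite{Sta}. All its terms have degree at least $q$, because the $m$-th power of a canonical form is a multiple of the generator of $mK_S$. Thus all terms of $(QH)(h^{-1})$ have degree at least $q-\delta$. In other words, all terms of $QH$ have degree at most $\delta-q$. Hence $\delta\geq q$, and $QH=1$ if $\delta=q$.
\end{proof}

\begin{lemma}\label{rigid}
Suppose that $S\setminus0$ is smooth and that the $T$-character of $k[S]$ is $\prod Q_\rho(\rho)^{-1}$. Suppose also that each $S_\rho\neq0$, with its reduced structure, is either a normal surface or a union of curves permuted transitively by $\Gamma$. Then $S$ is smooth.
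\end{lemma}

\begin{proof}
Let $J$ be a set of characters $\rho$ with $S_\rho\neq0$. Consider a $T$-stable closed Cohen--Macaulay subscheme $Z\subset S$ with character $\prod_{\rho\in J}Q_\rho(\rho)^{-1}$ such that, as sets, $Z_\rho=S_\rho$ for $\rho\in J$ and $Z_\rho=0$ otherwise. The order of the pole of the Hilbert series at $1$ shows that $\dim Z=\sum_J\dim S_\rho$.

Starting from $Z=S$, we remove the elements of $J$ one at a time by cutting with regular sequences. When $J$ is empty, $Z$ has character $1$ and is the reduced point $0$. The maximal ideal of $0$ is then generated by a regular sequence, so $S$ is smooth.

Choose $\rho\in J$ on an extremal ray of the cone spanned by $J$. Then $R=k[Z]^{\ker\rho}$ has character $Q_\rho(\rho)^{-1}$ and maps isomorphically onto the coordinate ring of the fixed scheme $Z_\rho$. This gives a retraction $r:Z\to Z_\rho$.

We first show that $R$ is reduced. The scheme $Z_\rho\setminus0$ is reduced, being a closed subscheme with full support of the smooth scheme $(S\setminus0)^{\ker\rho}$. So a nilpotent element of $R$ vanishes on the open subscheme $r^{-1}(Z_\rho\setminus0)$. Every irreducible component of $Z$ has dimension $\sum_J\dim S_\rho$, and therefore meets this open set by \eqref{brion}. As $Z$ has no embedded components, the element is zero.

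Next we show that $R$ is a polynomial ring. If $S_\rho$ is a union of curves, they have the same stabilizer in $T$, so $Q_\rho(t)=1-t^w$ for some $w$. A reduced graded ring with Hilbert series $1/(1-t^w)$ is a polynomial ring. If $S_\rho$ is a normal surface, then $R$ is Gorenstein because $1/Q_\rho$ is symmetric \cite[Th.~4.4]{Sta}. Its $a$-invariant is negative, so its singularity is rational \cite{Wat}. If it were singular, it would be a rational double point. Its Hilbert series would be $(1-t^d)/\prod_{i=1}^3(1-t^{d_i})$ with all $d_i<d$. This function vanishes at a primitive $d$-th root of unity, whereas $1/Q_\rho$ does not.

Let $Z'\subset Z$ be defined by the $\dim S_\rho$ homogeneous generators of $R$. Its fixed loci are those required for $J\setminus\{\rho\}$. By \eqref{brion} its codimension in $Z$ is $\dim S_\rho$, so the generators form a regular sequence. Hence $Z'$ is Cohen--Macaulay and has the required character.
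\end{proof}

\subsection{The stringy smoothness criterion}\label{secst}

\subsubsection{}\label{slice}
Let $X$ be a log-terminal $G$-variety which is spherical, or horospherical of complexity one. Let $\Gamma$ be a finite abelian group acting by $G$-automorphisms and fixing a point $x$. We first reduce the study of $e(X,x;\Gamma)$ to the case of a cone.

Apply \S\ref{lst} to $Y=\overline{Gx}$. The subvariety $Z$ is constructed from a $B$-eigensection of an ample line bundle. Choosing this section to be an eigenvector of $\Gamma$ as well makes $Z$ stable under $\Gamma$. The orbit $Gx$ is spherical. So, after translating $x$ and shrinking $Z$, we have $Z\cap Y=Lx\simeq L/L_x$, which is a torus. Its characters extend to $\Gamma$-invariant eigenfunctions on $Z$. Inverting them gives an equivariant map $Z\to L/L_x$.

Let $S$ be the component through $x$ of its fiber. There are smooth $\Gamma$-equivariant morphisms $X\leftarrow Q_u\times L\times S\to S$. We may therefore replace $(G,X,x)$ by $(L_x^\circ,S,0)$, where $0=x$ is now a fixed point. The affine variety $S$ has dimension $\operatorname{codim}Gx$ and the same complexity as $X$, and it is horospherical if $X$ is. There are three cases.

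\emph{Case 1: $S$ is spherical.} Write $k[S]=\bigoplus_{\lambda\in\Lambda}V(\lambda)$, and let $\Sigma$ be the set of spherical roots. They are linearly independent non-negative combinations of simple roots, with pairwise non-positive scalar products. Moreover $G$-valuations are non-positive on $\Sigma$, and $V(\lambda)V(\mu)$ only involves highest weights in $\lambda+\mu-\QQ_{\geq0}\Sigma$; see \cite[\S\S20--22]{Ti}. Hence a dominant weight in $\QQ\Sigma$ belongs to $\QQ_{\geq0}\Sigma$. On the other hand, a $G$-valuation centered at $0$ is positive on $\Lambda\setminus0$. So the cone spanned by $\Lambda$ is strongly convex and meets $\QQ\Sigma$ only in $0$. Choose an integral linear form vanishing on $\Sigma$ and positive on $\Lambda\setminus0$. It defines a contracting $\G_m$-action which commutes with $G\times\Gamma$.

In the two other cases $S$ is horospherical of complexity one. By \cite[Lemma 2.1]{LT},
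$$k[S]=\bigoplus_{m\in\sigma^\vee\cap M}H^0(C_0,\OO(\D(m)))\otimes V(m)$$
as an $M$-graded algebra, where $\D=\sum\Delta_z\cdot[z]$ is a $\sigma$-polyhedral divisor on a smooth curve $C_0$.

\emph{Case 2: $C_0$ is affine.} This holds whenever a non-constant invariant rational function is regular at $x$. Let $z\in C_0$ be the image of $0$. Choose a uniformizer $\tau$ at $z$ and the functions $\chi^m\in K^{(B)}$ to be eigenvectors of $\Gamma$. As in the proof of \cite[Th.~2.5]{LT}, they give a map, \'etale at $0$, to the affine horospherical embedding of $G\times\G_m$ whose cone is generated by $\sigma\times\{0\}$ and $\Delta_z\times\{1\}$. This map is $\Gamma$-equivariant, and $\Gamma$ acts on the target through the torus ${\rm Hom}(M\times\ZZ,\G_m)$, which fixes the image of $0$. So this case reduces to Case 1, and moreover $e(S,0;\Gamma)=\est(S,0)$.

\emph{Case 3: $C_0$ is projective.} Then $C_0=\PP^1$ by \cite[Th.~2.22]{LT}. Since $k[S]^G=k$ and $0$ is fixed, the cone $\sigma^\vee$ contains no line. An interior lattice point of $\sigma$ gives a contracting $\G_m$-action which commutes with $G\times\Gamma$.

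In Cases 1 and 3 we replace $G$ by $G\times\G_m$, so that \S\ref{seccone} applies to its maximal torus.

\begin{lemma}\label{fixed}
In Case 1 we have $\dim S_\rho\leq1$. In Case 3, either $\dim S_\rho\leq1$, or $S_\rho$ is a normal surface with $(S_\rho\setminus0)/\hG\simeq\PP^1$. On such a surface the function $x\mapsto e(S,x;\hG_x)$ is at least its generic value at every $x\neq0$.
\end{lemma}

\begin{proof}
In Case 1 the variety $(S\setminus0)/\G_m$ has finitely many $G$-orbits, and each has finitely many $T$-fixed points.

In Case 3, an orbit of $(S\setminus0)/\G_m$ with a $T$-fixed point is horospherical, hence a flag variety. Let $U^-$ be opposite to $U$. After applying an element of the Weyl group, $S_\rho$ is thus contained in $S^{U^-}\simeq\Spec k[S]^U$. Let $X_\sigma$ be the toric variety of $\sigma$, and let $C'\subset\PP^1$ be the set where $\Delta_z=\sigma$. Up to finitely many $T$-orbits, $\Spec k[S]^U$ is the image of $C'\times X_\sigma$. The weights of the functions not vanishing at a point of this image span a face of $\sigma^\vee$. So if $\dim S_\rho\geq2$, then $\rho$ is proportional to a generator $m$ of an extremal ray of $\sigma^\vee$, and
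$$S_\rho=\Spec\bigoplus_{d\geq0}H^0(\PP^1,\OO(\D(dm))).$$
This is a normal surface with $(S_\rho\setminus0)/\G_m=\PP^1$.

Let $x\in S_\rho\setminus0$ lie over $z\in\PP^1$. A suitable quotient of two sections of $\D(dm)$ is a non-constant invariant function regular at $x$. So $x$ falls under Case 2, and $e(S,x;\hG_x)=\est(S,x)$. By localization and the proof of \cite[Th.~2.5]{LT}, $(S,x)$ is \'etale over a point of the closed orbit of a simple horospherical embedding. Its cone $\mathcal C_z$ is generated by $\sigma'=\sigma\cap m^\perp$ at height $0$ and by the face of $\Delta_z$ minimizing $m$ at height $1$. Its colors are those lying in $\sigma'$. Resolving by a regular subdivision without colors gives, as in \cite{BM},
$$\est(S,x)=c\cdot\operatorname{Vol}\bigl(\mathcal C_z\cap\{A_S\leq1\}\bigr).$$
Here $\operatorname{Vol}$ is the lattice-normalized volume, and $c$ is the Euler number of a flag variety depending only on the colors, hence not on $z$.

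For general $z$ we have $\mathcal C_z=\sigma'\times\QQ_{\geq0}$, and the volume is that of $\sigma'\cap\{A_S\leq1\}$. For any $z$, the primitive generator of a ray of $\mathcal C_z$ outside $\sigma'$ corresponds to a $G$-stable divisor \cite[Th.~2.11]{LT}, so $A_S=1$ on it. Thus our polytope contains a pyramid over $\sigma'\cap\{A_S\leq1\}$ of lattice height at least one. This proves the last assertion.
\end{proof}

\subsubsection{}
We can now prove the stringy criterion; see \cite{BM,LPR} for locally factorial horospherical varieties.

\begin{theorem}\label{stringy}
Let $X$ be a log-terminal $G$-variety which is spherical, or horospherical of complexity one. Then $\est(X,x)\geq1$ for every $x\in X$, and equality holds if and only if $X$ is smooth at $x$.
\end{theorem}

\begin{proof}
We prove the same statement for $e(X,x;\Gamma)$, with $\Gamma$ as in \S\ref{slice}. We treat the spherical varieties first and the horospherical ones afterwards, each time by induction on $\operatorname{codim}Gx$. Codimension zero is clear. By \S\ref{slice} we may assume that $(X,x)=(S,0)$ is as in Case 1 or Case 3. The induction hypothesis applies to all points of $S\setminus0$.

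In Lemma \ref{cone}, we restrict the integral to the $T$-fixed locus and write $|\hG_x|$ as the number of $h\in\hG$ fixing $x$. This gives
\begin{equation}\label{sum}
q\,|\Gamma|\,e(S,0;\Gamma)=\sum_\rho\sum_{h\in\hG}\ \int_{(S_\rho^h\setminus0)/\hG}e(S,x;\hG_x)\,de.
\end{equation}
Each integral is at least $\dim S_\rho^h$. Indeed, if this dimension is $1$, the integral is a non-empty finite sum of numbers at least $1$. If it is $2$, then by Lemma \ref{fixed} the integral is taken over $\PP^1$ and is at least twice the generic value of the integrand. Summing Lemma \ref{poles} over $g\in\Gamma$, we obtain
$$q\,|\Gamma|\,e(S,0;\Gamma)\ \geq\ \sum_\rho\sum_{h\in\hG}\dim S_\rho^h\ \geq\ q\,|\Gamma|.$$
Hence $e(S,0;\Gamma)\geq1$.

Suppose that equality holds. Then all the inequalities above are equalities. The terms of \eqref{sum} with $h=1$ show that $e(S,x;\hG_x)=1$ on every $S_\rho\setminus0$, and that $\Gamma$ permutes transitively the components of $S_\rho$ when $\dim S_\rho=1$. By induction $S$ is smooth along every $S_\rho\setminus0$. Applying \eqref{brion} to the singular locus shows that $S\setminus0$ is smooth. Finally, equality holds in Lemma \ref{poles} for $g=1$. So Lemma \ref{rigid} applies, and $S$ is smooth. The converse is clear.
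\end{proof}

The conjecture of Batyrev and Moreau is the locally factorial case of the next statement.

\begin{corollary}\label{BMconj}
Let $X$ be a $\QQ$-Gorenstein spherical variety. Then $\est(X)\geq e(X)$. If the closed orbits of $X$ are projective, then equality holds if and only if $X$ is smooth.
\end{corollary}

\begin{proof}
The variety $X$ is log-terminal \cite{Bri93}. Summing over its finitely many orbits,
$$\est(X)-e(X)=\sum_{Gx}\bigl(\est(X,x)-1\bigr)\,e(Gx).$$
The number $e(Gx)$ counts the $T$-fixed points of $Gx$. It is therefore non-negative, and positive if $Gx$ is projective. By Theorem \ref{stringy} the sum is non-negative, and it vanishes only if $X$ is smooth along every projective orbit. A non-empty singular locus would contain a closed orbit.
\end{proof}

\begin{example}\label{sharp}
Consider the factorial hypersurface
$$S=\{x_1x_2+x_3^2+y_1^4+y_2^4=0\}\subset\AA^5,$$
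graded with degrees $(2,2,2,1,1)$. It has an isolated log-terminal singularity, with $q=4$. The group $G={\rm SO}_3\times\G_m$ acts on it with complexity one. Its maximal torus $T$ acts, horospherically, with complexity two.

The $T$-fixed locus of $(S\setminus0)/\G_m$ consists of two points with stabilizer of order $2$, and of the elliptic curve $x_3^2+y_1^4+y_2^4=0$, along which the stabilizer is trivial. Lemma \ref{cone} gives $4\,\est(S,0)=2+2+0$. So $\est(S,0)=1$, although $0$ is singular. Thus Theorem \ref{stringy} extends neither to all varieties of complexity one nor to the horospherical varieties of complexity two.

Theorem \ref{smooth} does detect this singularity: the order of vanishing at $0$ is a $G$-valuation with $A_S(v)=3=(n-1)\,v(\m_0)$.
\end{example}

\end{document}
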